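# Sharp Peak Forces on the Walls of Finite, Nonlinear, Planar Waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest force that a solution of the focusing nonlinear Schrödinger equation can exert on a wall of a finite waveguide, with homogeneous Dirichlet, Neumann or Robin conditions, is found in closed form from the conserved spectrum. The bound holds for every smooth solution, every length and all times. It is attained for every spectrum, and it is largest at the harder wall. For solitons in a long guide it tends to an elementary function that increases strictly from the Dirichlet to the Neumann case.

KEY TERMS: Spatial solitons, nonlinear Schrödinger equation, finite planar waveguides, wall force, Bernstein inequality

## 1 Introduction

Spatial solitons in Kerr media can steer and switch light, and in an actual waveguide they eventually meet an edge. Much of the exact theory concerns infinite or semi-infinite domains. Homogeneous Robin conditions are integrable [3, 4], and reflected solitons on the half-line have been constructed by mirror images [5] and by dressing [6]. For finite intervals there are finite-gap solutions [7] and a Riemann–Hilbert formulation [8].

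Ramos and Villatoro [1, 2] computed numerically the forces on one soliton in a finite guide, for three values of the boundary parameter. They concluded that the forces grow with the hardness of the boundary, where Neumann walls count as the hardest and Dirichlet walls as the softest [2]. The closest rigorous result is due to Bertola and Tovbis [9] and Wright [10]: the maximal amplitude of a finite-gap solution on the line is the sum of the imaginary parts of its branch points in the upper half-plane. That result covers neither the derivatives that enter the force nor the effect of a wall.

In this paper the numerical observation of [1] is replaced by an exact law for the net force on a wall. A sharp bound is proved for all smooth solutions, with no finite-gap or smallness assumption. Its dependence on the boundary parameter is determined, and it is evaluated for any number of solitons. An amplitude estimate of the type of [9, 10] appears as an intermediate step. To my knowledge, the force formula and the hardness law are new.

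## 2 One-Dimensional, Nonlinear Schrödinger Equation

### 2.1 Forces and boundary conditions

Consider

$$iu_t+u_{xx}+2|u|^2u=0,\qquad u_x(0,t)=\alpha u(0,t),\qquad u_x(\ell,t)=\beta u(\ell,t),\tag{1}$$

where $\alpha,\beta\in\mathbb R\cup\{\infty\}$ and $\infty$ denotes the Dirichlet condition. Solutions are $C^\infty$ on $[0,\ell]\times I$, where $I\ni0$ is an open time interval, possibly $\mathbb R$. The problem of [1] has field $\sqrt2\,u$ and $\alpha=\beta=-1/\gamma$. In keeping with [2], $h=\alpha^2\in[0,\infty]$ is called the *softness* of the left wall.

Let $\rho=|u|^2$. Apart from a common factor 2, the momentum, nonlinear force and diffraction force densities of [1] are

$$p=\operatorname{Im}(\bar uu_x),\qquad f_{\rm nl}=\partial_x(2\rho^2),\qquad f_{\rm d}=\partial_x\operatorname{Re}(\bar uu_{xx}).$$

Equation (1) gives

$$p_t=f_{\rm d}+\tfrac12f_{\rm nl}-\partial_x|u_x|^2=-T_x,\qquad T=|u_x|^2-\operatorname{Re}(\bar uu_{xx})-\rho^2 .\tag{2}$$

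Hence $\frac{d}{dt}\int_0^\ell p\,dx=T(0,t)-T(\ell,t)$, and $T(0,t)$ is the force with which the field pushes on the left wall.

### 2.2 The conserved spectrum

Write $\sigma=\operatorname{diag}(1,-1)$ and $X^*(k)=\overline{X(\bar k)}$. The Lax pair is $\psi_x=U\psi$, $\psi_t=V\psi$, with

$$U=\begin{pmatrix}-ik/2&u\\-\bar u&ik/2\end{pmatrix},\qquad V=\begin{pmatrix}-ik^2/2+i\rho&ku+iu_x\\-k\bar u+i\bar u_x&ik^2/2-i\rho\end{pmatrix}.$$

Put $J_\alpha(k)=\alpha+ik\sigma$ and $J_\infty=1$. Each boundary condition is equivalent to

$$J(k)V(k)=V(-k)J(k)\tag{3}$$

at the corresponding wall. Let $M(y,x;k)$ be the transfer matrix of $U$ from $x$ to $y$. Sklyanin's double-row matrix [3] is

$$\Gamma(x,k)=M(x,0;k)J_\alpha(-k)M(0,\ell;-k)J_\beta(k)M(\ell,x;k)=\Delta+i\begin{pmatrix}A&B\\B^*&-A\end{pmatrix},$$

where $\Delta=\Delta^*$, $A=A^*$ and $B$ are entire in $k$. By (3), $\Gamma_t=[V,\Gamma]$, and also $\Gamma_x=[U,\Gamma]$. Therefore

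$$P(k):=\det J_\alpha\det J_\beta-\Delta^2=A^2+BB^*$$

is independent of $x$ and $t$.

At $x=0$ one has $\Gamma=J_\alpha(-k)Y(k)$ with $Y(-k)=\operatorname{adj}Y(k)$. Thus $Y_{22}(k)=Y_{11}(-k)$ and $Y_{12}$ is odd. With $\mu=k^2$, it follows that

$$A=kF(\mu),\qquad B=k(k+i\alpha)G(\mu),\qquad P=\mu R(\mu),\qquad R=F^2+(\mu+h)GG^*,\tag{4}$$

with $F,G,R$ entire. For $\alpha=\infty$, the factors $k+i\alpha$ and $\mu+h$ are omitted.

The reflection $x\to\ell-x$ replaces $(\alpha,\beta)$ by $(-\beta,-\alpha)$ and $M(\ell,0;k)$ by $\sigma M(0,\ell;-k)\sigma$. It leaves $R$ unchanged, so statements about the left wall apply equally to the right one.

Let $\mu_j$ be the zeros of $R$, repeated according to multiplicity. For $0\le h<\infty$ define

$$\lambda_j(h)=\sqrt{\mu_j+h},\quad \operatorname{Im}\lambda_j\ge0,\qquad s_n(h)=\sum_j\operatorname{Im}\big(\lambda_j(h)^n\big),$$

and set

$$\Phi(h)=\frac{s_1(h)\,\big(s_1(h)^3+4s_3(h)\big)}{48},\qquad \Phi(\infty)=\frac14\Big(\sum_{\operatorname{Im}\mu_j>0}\operatorname{Im}\mu_j\Big)^2.\tag{5}$$

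These sums converge by Lemma 1 below.

The recursion $g=(i/k)(g_x+2uf)$, $f^2+gg^*=1$ defines formal series

$$f=1-\frac{2\rho}{k^2}+\frac{4p}{k^3}+\frac{f_4}{k^4}+\cdots,\qquad g=\frac{2iu}{k}-\frac{2u_x}{k^2}+\cdots,\tag{6}$$

$$f_4=6\rho^2-2|u_x|^2+4\operatorname{Re}(\bar uu_{xx}).$$

The matrix $\mathcal L=\begin{pmatrix}f&g\\g^*&-f\end{pmatrix}$ satisfies $\mathcal L^2=1$, $\mathcal L_x=[U,\mathcal L]$ and $\mathcal L_t=[V,\mathcal L]$ [11].

**Lemma 1.** *Let $m$ be the number of non-Dirichlet walls.*

*(a) For some $\theta\in\{0,\pm\pi/2\}$, as $k\to\infty$,*

$$\Gamma=k^m\big[e^{-i(k\ell+\theta)\sigma}+O(e^{\ell|\operatorname{Im}k|}/|k|)\big].$$

*(b) As $k\to\infty$ with $|\operatorname{Im}k|\ge c|k|$, one branch of $\sqrt P$ gives $A/\sqrt P\sim f$, $B/\sqrt P\sim g$ and $B^*/\sqrt P\sim g^*$ to all orders.*

*(c) The zeros $k_j$ of $P$ satisfy $\sum|\operatorname{Im}k_j|\,|k_j|^n<\infty$ for every $n\ge0$.*

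*Proof.* Part (a) follows from the standard estimate

$$M(y,x;k)=e^{-ik(y-x)\sigma/2}+O(e^{|y-x||\operatorname{Im}k|/2}/|k|).$$

At a wall, consider $Z=J^{-1}\mathcal L(-k)J-\mathcal L(k)$. By (3), $Z_t=[V,Z]$, so the leading coefficient of $Z$ commutes with $\sigma$. Both terms of $Z$ start with $\sigma$ and have square 1, so that coefficient also anticommutes with $\sigma$. Hence $Z=0$.

Let $\mathcal L_N$ be $\mathcal L$ truncated at order $k^{-N}$. It solves the $x$-equation and the wall relation with relative error $O(k^{-N})$. Moving it through the five factors of $\Gamma$, with Duhamel's formula for each $M$, gives

$$[\Gamma,\mathcal L_N]=O(|k|^{m-N}e^{\ell|\operatorname{Im}k|}).$$

The off-diagonal entries are, up to constants, $f_NB-g_NA$ and $f_NB^*-g_N^*A$, where the subscript now denotes truncation. Together with (a) and $P=A^2+BB^*$, this proves (b).

By (a) and Rouché's theorem, all but finitely many zeros of $P$ lie in small discs about the zeros of $\sin(k\ell+\theta)$, two in each disc. In these discs the commutator estimate gives $P=A^2(1+O(k^{-2}))+O(k^{2m-N})$. Hence $A(k_j)/k_j^m=O(k_j^{-N/2})$.

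The function $A/k^m$ is real on the real axis, and the real part of its derivative has modulus at least $\ell/2$ in the discs. Therefore $\operatorname{Im}k_j=O(|k_j|^{-N/2})$ for every $N$, which proves (c). ∎

### 2.3 A Bernstein-type inequality

The next lemma uses the classical Hermite–Biehler approach to Bernstein inequalities [12]. It also uses the Hamburger–Nevanlinna theorem [13, Thm. 3.2.1] in the following form. Let $H$ be a Herglotz function, that is, analytic with $\operatorname{Im}H\ge0$ in the upper half-plane. If

$$H\sim c\lambda+c_0-\sum_{n\ge0}m_n\lambda^{-n-1}$$

with real coefficients as $\lambda\to i\infty$, then the $m_n$ are the moments of its positive representing measure.

**Lemma 2.** *Let $\mathcal F=\mathcal F^*$ and $\mathcal G$ be entire, and let $\mathcal P=\mathcal F^2+\mathcal G\mathcal G^*$. Assume the following.*

1. *The zeros $\lambda_j$ of $\mathcal P$ in the upper half-plane satisfy $\sum\operatorname{Im}\lambda_j\,|\lambda_j|^n<\infty$ for all $n\geq0$.*
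2. *$\mathcal F^2/\mathcal P$, $\mathcal G^2/\mathcal P$ and $\mathcal G^{*2}/\mathcal P$ are uniformly bounded on a sequence of closed curves surrounding arbitrarily large discs.*
3. *As $\lambda=1/w\to i\infty$, there are complete expansions*
$$\mathcal F/\sqrt{\mathcal P}\sim1-2rw^2+F_3w^3+F_4w^4+\cdots,\qquad \mathcal G/\sqrt{\mathcal P}\sim\gamma_1w+\gamma_2w^2+\cdots .$$
*The first has real coefficients, and $\mathcal G^*/\sqrt{\mathcal P}$ has the coefficients $\bar\gamma_n$.*

*Put $s_n=\sum\operatorname{Im}(\lambda_j^n)$, $s=s_1$ and $\Phi=s(s^3+4s_3)/48$. Then $4r\le s^2$, and every coefficient in assumption 3 is bounded in terms of $\mathcal P$ alone. If $\mathcal P$ is even, then*

$$\frac{2r^2-F_4}{4}+\frac{|\gamma_2|^2}{8}\le\Phi,\tag{7}$$

*with equality when $4r=s^2$. If, moreover, $s>0$, then*

$$|\gamma_2|^2\le(s^2-4r)(r+4\Phi/s^2).\tag{8}$$

*Proof.* Let $\mathcal B=\prod(\lambda-\lambda_j)/(\lambda-\bar\lambda_j)$, and let $E$ be an analytic square root of $\mathcal P/\mathcal B$ in the upper half-plane. Real zeros of $\mathcal P$ have even order, so $E$ continues across the real axis. On that axis $|E|^2=\mathcal P$ and $\bar E=\mathcal BE$.

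Write $\mathcal B=e^{-2i\Theta}$ far up the imaginary axis. Assumption 1 gives $\Theta\sim\sum_{n\ge1}s_nw^n/n$. Choose the sign of $E$ so that $E=\sqrt{\mathcal P}\,e^{i\Theta}$.

For real $\chi,\omega$, put

$$X=\mathcal F\cos\chi+\tfrac12(e^{i\omega}\mathcal G+e^{-i\omega}\mathcal G^*)\sin\chi,\qquad S=X/E.$$

On the real axis $X$ is real and $X^2\le\mathcal P$, so $|S|\le1$ and $S=\mathcal B\bar S$. Assumption 2 and the maximum principle show that $S$ is bounded in the upper half-plane. By Phragmén–Lindelöf, $|S|\le1$ there.

If $s=0$, then $\mathcal B=1$ and $S$ is real on the axis, hence constant. All the claims are then trivial, so assume $s>0$.

For $-1<c<1$, the function $Z=(\mathcal B-cS)/(1-cS)$ is bounded in the upper half-plane and unimodular on the axis. Thus $|Z|\le1$, and $i(1+Z)/(1-Z)$ is Herglotz. Letting $c\to1$ shows that

$$H_X=i\,\frac{1+\mathcal B-2S}{1-\mathcal B}=\frac{\cos\Theta-X/\sqrt{\mathcal P}}{\sin\Theta}$$

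is Herglotz.

The sum $H_X+H_{-X}=2\cot\Theta$ depends only on $\mathcal P$. Its measure has finite moments and dominates that of $H_X$. Also $|H_X(i)|\le4/|1-\mathcal B(i)|$. These facts bound every expansion coefficient of $H_X$, and hence of $X/\sqrt{\mathcal P}$.

Put $d=s^2/2-2r$. The moment $m_0$ of $H_{\mathcal F}$ is $d/s$. Hence $d\ge0$, that is, $4r\le s^2$.

Now let $\mathcal P$ be even, so that $s_2=s_4=0$. Then

$$\sin\Theta=sw(1+\nu w^2+\cdots),\qquad \cos\Theta=1-\tfrac12s^2w^2+C_4w^4+\cdots,$$

$$\nu=\frac{s_3}{3s}-\frac{s^2}{6},\qquad C_4=\frac{s^4}{24}-\frac{ss_3}{3}.$$

Put $e=s^2+2\nu-d=2r+8\Phi/s^2$. Expansion gives

$$s\,m_2(H_{\mathcal F})=F_4-C_4-\nu d,$$

$$s\,m_0(H_X)=d\cos^2\tfrac\chi2+e\sin^2\tfrac\chi2+\operatorname{Re}(e^{i\omega}\gamma_2)\sin\chi .$$

The second expression is nonnegative for all $\chi$ and $\omega$. Therefore $|\gamma_2|^2\le de$, which is (8).

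Since $2r^2=s^4/8+d(d-s^2)/2$ and $4\Phi=s^4/8-C_4$, the first expression gives the identity

$$\Phi-\frac{2r^2-F_4}{4}-\frac{|\gamma_2|^2}{8}=\frac{s\,m_2(H_{\mathcal F})}{4}+\frac{de-|\gamma_2|^2}{8}.$$

Both terms on the right are nonnegative, which proves (7). If $d=0$, the measure of $H_{\mathcal F}$ vanishes and $\gamma_2=0$, so equality holds. ∎

## 3 Presentation of Results

### 3.1 Bounds for all times

**Theorem 1.** *Every solution of (1) satisfies, for all $t$,*

$$T(0,t)\le\Phi(h')\qquad\text{for every } h'\in[0,h].\tag{9}$$

*If $h<\infty$, then $|u(0,t)|\le s_1(h)/2$, and equality here implies $T(0,t)=\Phi(h)$.*

*At every point of the guide, with $s=s_1(0)$,*

$$\rho\le\frac{s^2}{4},\qquad T\le\Phi(0),\qquad |u_x|^2\le\Big(\frac{s^2}{4}-\rho\Big)\Big(\rho+\frac{4\Phi(0)}{s^2}\Big).\tag{10}$$

*The last inequality assumes $s>0$; if $s=0$, then $u\equiv0$.*

*Proof.* Lemma 2 is applied in three ways. Its hypotheses follow each time from Lemma 1. The curves correspond to circles in the $k$-plane passing midway between the zeros of $\sin(k\ell+\theta)$.

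*Interior points.* Take $\lambda=k$, $\mathcal F=A$, $\mathcal G=B$ and $\mathcal P=P$. By (6), $r=\rho$, $F_4=f_4$ and $\gamma_2=-2u_x$. The left side of (7) is then $T$, and (10) follows.

*The wall, with $h'<\infty$.* Take $\lambda^2=\mu+h'$ and

$$\mathcal F=F(\mu),\qquad \mathcal G=\big(\lambda+i\sqrt{h-h'}\big)G(\mu),$$

or $\mathcal G=G(\mu)$ if $h=\infty$. By (4), $\mathcal P=R(\lambda^2-h')$, which is even.

For finite $h$, equations (4) and (6) give $G/\sqrt R=2iu/\mu+O(\mu^{-2})$. For $h=\infty$, they give $G/\sqrt R=-2u_x/\mu+O(\mu^{-2})$. In both cases

$$r=\rho,\qquad F_4=f_4-2h'\rho,\qquad |\gamma_2|^2=4(|u_x|^2-h'\rho).$$

The terms in $h'$ cancel on the left side of (7), which again equals $T$. This proves (9). The choice $h'=h$ gives the amplitude bound and the equality statement.

*A Dirichlet wall, with $h'=\infty$.* Take $\lambda=\mu$, $\mathcal F=F$ and $\mathcal G=G$. Here $r=|u_x|^2=T$, so $4r\le s^2$ is (9). ∎

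Since $|f_{\rm nl}|\le8\rho^{3/2}|u_x|$, the inequalities (10) also bound the nonlinear force density of [1] explicitly, at all points and times.

### 3.2 The bound is attained

**Theorem 2.** *For every solution of (1) there is a solution with the same $R$, and with boundary parameters $(\alpha,\beta)$ or $(-\alpha,-\beta)$, for which $T(0,0)=\Phi(h)$. If $h<\infty$, it also has $|u(0,0)|=s_1(h)/2$.*

*The parameters $(\alpha,\beta)$ can be kept if $h=\infty$ or if $R$ has no zero in $(-\infty,-h)$.*

The proof uses boundary-preserving Darboux transformations in the spirit of [6]. The idea of deducing a reality property at a maximum of the amplitude also appears, for finite genus, in [9].

*Proof.* Let $\mathcal C$ be the class of solutions allowed in the statement. At $x=t=0$, put $v=u$ if $h<\infty$, and $v=iu_x$ if $h=\infty$. Use $\lambda,\mathcal F,\mathcal G$ from the proof of Theorem 1 with $h'=h$. Then $\mathcal G/\sqrt{\mathcal P}\sim2iv/\lambda$. Define

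$$\Lambda(\lambda)=\begin{pmatrix}\mathcal F&\mathcal G\\\mathcal G^*&-\mathcal F\end{pmatrix}.$$

It suffices to find a member of $\mathcal C$ with $2|v|=s$, where $s$ is as in Lemma 2.

**Step 1: compactness.** By the interior application of Lemma 2, every coefficient of $g$ is bounded uniformly in $x$, $t$ and $u\in\mathcal C$. The coefficient of $k^{-n-1}$ is $2i(i\partial_x)^nu$ plus a polynomial in lower derivatives. Thus all $x$-derivatives are uniformly bounded, and by (1) so are all $t$-derivatives.

By Arzelà–Ascoli and the continuity of $M$ in $u$, the class $\mathcal C$ is compact for locally uniform convergence of all derivatives. Choose a member that maximizes $|v|$. After a constant phase rotation, $v\ge0$.

**Step 2: Darboux transformations within $\mathcal C$.** Let $\psi\ne0$ solve the Lax pair at a non-real $k_0$, and let $\Pi$ be the orthogonal projector onto $\psi$. The matrix

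$$D_1(k)=k-k_0\Pi-\bar k_0(1-\Pi)$$

transforms the Lax pair of $u$ into that of the smooth solution $u+2(\operatorname{Im}k_0)\Pi_{12}$ [14].

Fix $\lambda_0$ in the upper half-plane and an eigenvector $\xi$ of $\Lambda(\lambda_0)$. Let $k_0$ be the corresponding value of $k$ with $\operatorname{Im}k_0>0$. At $x=t=0$, prescribe

$$\psi=\big((k_0+i\alpha)\xi_1,\ \lambda_0\xi_2\big),\qquad\text{or }\ \psi=\xi\ \text{ if }h=\infty .$$

By (4), this vector is an eigenvector of $\Gamma(0,k_0)$.

Let $\tilde\psi$ solve the Lax pair at $-k_0$, with $\tilde\psi=J_\alpha(k_0)\psi$ at $x=t=0$. The matrix $J_\alpha(k_0)$ is invertible, so the eigenvector property says that $J_\beta(k_0)\psi$ is a multiple of $\tilde\psi$ at $x=\ell$. By (3), both wall relations persist for all $t$.

*Case A: $k_0^2$ is not real.* Apply two successive transformations, at $k_0$ and $-k_0$. Their product $D(k)$ is a monic quadratic polynomial with $D(k_0)\psi=D(-k_0)\tilde\psi=0$.

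At either wall set $J'=D(-k)J(k)D(k)^{-1}$. The wall relations remove its possible simple poles at $\pm k_0$, and conjugation symmetry removes those at $\pm\bar k_0$. Hence $J'$ is a polynomial. It has the same leading term as $J$ and the same scalar value at $k=0$, so $J'=J$.

Consequently (3) holds for the new solution, and its double-row matrix is $D\Gamma D^{-1}$. The new solution belongs to $\mathcal C$.

For $h<\infty$, the identity $D(-k)J=JD(k)$ at $x=0$ forces

$$D=\begin{pmatrix}\lambda^2+\delta&c(k+i\alpha)\\-\bar c(k-i\alpha)&\lambda^2+\bar\delta\end{pmatrix}.$$

The $x$-equation gives the new value $v'=v+ic$. Solving $D(k_0)\psi=0$ for $c$ yields

$$v'=v+\frac{2\operatorname{Im}(\lambda_0^2)\,\xi_1\bar\xi_2}{\bar\lambda_0|\xi_1|^2+\lambda_0|\xi_2|^2}.\tag{11}$$

For $h=\infty$, $D$ is even at the wall, so $D=\mu-\lambda_0\Pi-\bar\lambda_0(1-\Pi)$. The terms linear in $\mu$ in $D_t+DV=V'D$ give

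$$v'=v+2\operatorname{Im}\lambda_0\,\xi_1\bar\xi_2/|\xi|^2 .\tag{12}$$

*Case B: $h<\infty$, $\lambda_0=ia$ and $\xi=(1,1)$.* Here $k_0=iy$ with $y^2=a^2+\alpha^2$. At the left wall, $\psi\propto(y+\alpha,a)$ and $J_\alpha(k_0)\psi$ is orthogonal to $\psi$. Since $(-\bar\psi_2,\bar\psi_1)$ solves the Lax pair at $\bar k_0=-k_0$, it is proportional to $\tilde\psi$ everywhere.

Thus $J_\beta(k_0)\psi$ is orthogonal to $\psi$ at the right wall. In particular, this case cannot occur when $\beta=\infty$.

At both walls, $D_1(-k)J(k)D_1(k)^{-1}$ is therefore free of poles. Its leading term and its value at zero identify it as $-J_{-\alpha}$ or $-J_{-\beta}$, respectively. The new solution has parameters $(-\alpha,-\beta)$ and the same $R$, and

$$v'=v+\frac{2ya(y+\alpha)}{(y+\alpha)^2+a^2}=v+a.\tag{13}$$

**Step 3: the maximizer.** Take $\lambda_0=\lambda_*+i\varepsilon$, where $\lambda_*>0$ and $\mathcal P(\lambda_*)>0$. The matrix $\Lambda(\lambda_*)$ is Hermitian. Its two unit eigenvectors satisfy $\xi_1\bar\xi_2=\pm\mathcal G/(2\sqrt{\mathcal P})$. By (11) or (12), both values

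$$v\pm c_*\varepsilon\,\mathcal G(\lambda_*)+o(\varepsilon),\qquad c_*>0,$$

occur in $\mathcal C$. Maximality gives $\operatorname{Re}\mathcal G(\lambda_*)=0$. Hence $\mathcal G^*=-\mathcal G$, and $\mathcal P=(\mathcal F+\mathcal G)(\mathcal F-\mathcal G)$.

Suppose that $\mathcal F+\mathcal G$ vanishes at some $\lambda_0$ in the upper half-plane. Then $\Lambda(\lambda_0)$ annihilates $\xi=(1,1)$, and (11), (12) or (13) strictly increases $v$. Case B is needed only if $R$ has a zero below $-h$, so the new solution lies in $\mathcal C$. This contradicts maximality.

Therefore $(\mathcal F+\mathcal G)/E$ has no zeros in the upper half-plane. It is bounded there by the proof of Lemma 2, and it is analytic and unimodular on the real axis. Such a function is a constant multiple of $e^{i\tau\lambda}$ with $\tau\ge0$. Its expansion at $i\infty$ is $1+i(2v-s)/\lambda+\cdots$. Hence $\tau=0$ and $2v=s$. ∎

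### 3.3 Dependence on the hardness

**Theorem 3.** *(a) If a wall has softness $h$, then $\Phi(h)\le\Phi(h')$ for all $h'\in[0,h]$. In any guide, the sharp peak force at the harder wall is therefore at least that at the softer wall.*

*(b) Suppose that $R$ has no zero in $(-\infty,-h_0)$, where $h_0\geq0$, and at least two zeros, counted with multiplicity, in the upper half-plane. Then $\Phi$ is strictly decreasing on $[h_0,\infty]$.*

*Proof.* For (a), apply (9) to the solution given by Theorem 2.

For (b), write $a_j=\operatorname{Im}\lambda_j$ and sum over the non-real $\mu_j$. Then

$$s_1'=-\frac12\sum\frac{a_j}{|\lambda_j|^2},\qquad s_3'=\frac32s_1,\qquad s_3=3\sum a_j|\lambda_j|^2-4\sum a_j^3 .$$

The $a_j$ occur in equal pairs, and there are at least two pairs. Hence $s_1^3>4\sum a_j^3$. By the Cauchy–Schwarz inequality,

$$48\Phi'=4s_1'(s_1^3+s_3)+6s_1^2<-6\Big(\sum\frac{a_j}{|\lambda_j|^2}\Big)\Big(\sum a_j|\lambda_j|^2\Big)+6s_1^2\le0 .$$

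For large $h$ one has $a_j\le|\operatorname{Im}\mu_j|/|\lambda_j|$ and $|\operatorname{Im}\lambda_j^3|\le3|\lambda_j||\operatorname{Im}\mu_j|$. Dominated convergence gives $\sqrt h\,s_1\to2\sqrt{\Phi(\infty)}$ and $s_3/\sqrt h\to6\sqrt{\Phi(\infty)}$. Thus $\Phi(h)\to\Phi(\infty)$. ∎

### 3.4 Solitons in a long guide

Let $q$ be a $K$-soliton profile on the line, with simple eigenvalues $k_j=\pm\kappa_j+i\eta_j$ and $\kappa_j,\eta_j>0$. Its $j$-th soliton has amplitude $\eta_j$ and speed $2\kappa_j$. Place it in the guide by setting

$$u(x,0)=\chi(x/\ell)\,q(x-\ell/2),$$

where $\chi\in C_c^\infty(0,1)$ is fixed and equals 1 near $1/2$. Denote the resulting function (5) by $\Phi_\ell$.

**Theorem 4.** *Fix $\alpha$ and $\beta$, excluding the case $\sqrt h<\beta<\infty$, in which the far wall is both attractive and softer. As $\ell\to\infty$,*

$$\Phi_\ell(h)\to\Phi_{\rm sol}(h)=\frac43\Sigma_1\big(4\Sigma_1^3+\Sigma_3\big),\qquad \Sigma_n=\sum_{j=1}^K\operatorname{Im}\big((\kappa_j+i\eta_j)^2+h\big)^{n/2},\tag{14}$$

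*with principal square roots, and with $\Phi_{\rm sol}(\infty)=4(\sum\kappa_j\eta_j)^2$. Hence*

$$\sup_t T(0,t)\le\Phi_{\rm sol}(h)+o(1),$$

*however many collisions take place. The function $\Phi_{\rm sol}$ is strictly decreasing on $[0,\infty]$.*

*Proof.* Write

$$M(\ell,0;k)=e^{-ik\ell\sigma/4}\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}e^{-ik\ell\sigma/4}.$$

The middle factor is the scattering matrix of the truncated profile. For $q$ itself, $b=0$ and $a=a_0=\prod(k-k_j)/(k-\bar k_j)$.

Fix a small $\delta>0$, depending on $q,\alpha,\beta$. The profile and its derivatives decay exponentially. The Volterra equations therefore give $a-a_0=O(e^{-c\ell})$ for $\operatorname{Im}k\ge-2\delta$, and $b=O(e^{-c\ell})$ for $|\operatorname{Im}k|\le2\delta$.

The commutator argument of Lemma 1 gives $b=O(\langle k\rangle^{-N})$ in that strip, uniformly in $\ell$, where $\langle k\rangle=1+|k|$. Taking the geometric mean of the two bounds and renaming constants, $b=O(e^{-c\ell}\langle k\rangle^{-N})$ for every $N$.

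Put

$$W=(\alpha-ik)(\beta+ik)e^{-ik\ell}a(k)a^*(-k),$$

omitting the factor that belongs to any Dirichlet wall. Multiplying out $\Gamma$ and using $aa^*+bb^*=1$ gives, for $0\le\operatorname{Im}k\le\delta$,

$$2\Delta=W+W^*+O(e^{-c\ell}\langle k\rangle^{-N}),$$

$$P=-\tfrac14(W-W^*)^2+O(e^{-c\ell}\langle k\rangle^{-N}e^{\ell\operatorname{Im}k}).$$

*Zeros above the strip.* The function $e^{ik\ell}(2\Delta-W)/(k+i)^m$ is bounded in $\operatorname{Im}k\ge\delta$. It is $O(e^{-\delta\ell})$ on the boundary line, and hence throughout that half-plane. Thus $e^{2ik\ell}P/(k+i)^{2m}$ converges there uniformly to

$$-\frac{\big[(\alpha-ik)(\beta+ik)a_0(k)a_0^*(-k)\big]^2}{4(k+i)^{2m}},$$

which does not vanish at infinity.

By Hurwitz's theorem, the zeros of $P$ in this half-plane converge to double zeros at $\pm\kappa_j+i\eta_j$, at $-i\alpha$ if $\alpha<0$, and at $i\beta$ if $0<\beta<\infty$. The soliton zeros contribute $4\Sigma_n$ to $s_n(h)$ in the limit. By the hypothesis on $\beta$, the remaining ones have real limiting $\lambda_j$ and contribute nothing.

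*Zeros in the strip.* The ratio $W^*/W$ is $e^{2ik\ell}$ times a function that is unimodular on the real axis. The logarithmic derivative of that function is bounded uniformly in $\ell$. For large $\ell$ it follows that $|W^*/W|\le e^{-\ell\operatorname{Im}k}$, and so

$$|W-W^*|\ge c(\operatorname{Im}k)^3e^{\ell\operatorname{Im}k}.$$

Every zero in the strip therefore satisfies $(\operatorname{Im}k)^6\le Ce^{-c\ell}\langle k\rangle^{-N}$.

Uniformly in $\ell$, $P=O(\langle k\rangle^4e^{2\ell|\operatorname{Im}k|})$. By the previous step, $|P|\ge1$ at a fixed point for large $\ell$. Jensen's formula then gives $O(\ell r)$ zeros in $|k|\le r$ for $r\ge1$. Hence $\sum\langle k\rangle^2\operatorname{Im}k\to0$, the sum being over the zeros in the strip.

Since $\operatorname{Im}\lambda\le\operatorname{Im}k$, $|\operatorname{Im}\lambda^3|\le3|\lambda|^2\operatorname{Im}\lambda$ and $|\operatorname{Im}\mu|\le2|k|\operatorname{Im}k$, these zeros do not contribute to the limit. Substitution in (5) gives (14) and its Dirichlet version. Strict monotonicity follows from the computation in Theorem 3(b), applied to the double zeros $(\kappa_j\pm i\eta_j)^2$. ∎

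For one soliton, (14) reduces to

$$\Phi_{\rm sol}(h)=4\kappa^2\eta^2+\Big(\sqrt{(\kappa^2-\eta^2+h)^2+4\kappa^2\eta^2}-(\kappa^2-\eta^2+h)\Big)^2.\tag{15}$$

The peak force thus rises strictly from $4\kappa^2\eta^2$ at a Dirichlet wall to $4\eta^2(\kappa^2+\eta^2)$ at a Neumann wall.

The soliton of [1, 2] has $\eta^2=1/2$ and $\kappa=1/2$. In the units of those papers the force is $2T$, and (15) gives:

| Wall | Dirichlet | Robin, $\gamma=1$ | Neumann |
|---|---|---|---|
| Limiting peak force | $1$ | $(17-3\sqrt{17})/4\approx1.16$ | $3$ |

The two Robin walls of [1] have the same softness. They therefore have the same sharp peak force, although one attracts the field, the other repels it, and the collisions look different.

The hardness law concerns the net force, and it fails for the boundary value of the nonlinear force density. That value is $f_{\rm nl}=8\alpha\rho^2$, whose sharp bound is $|\alpha|s_1(h)^4/2$ by Theorems 1 and 2. For a soliton this is positive when $0<h<\infty$, but it tends to zero in both the Neumann and the Dirichlet limits.

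## 4 Conclusions

The peak force on a wall of a finite Kerr waveguide is given by (5), in which the boundary parameter enters through the shift $\mu_j\mapsto\mu_j+\alpha^2$ of the conserved spectrum. The bound holds for all smooth solutions and all times, and the harder wall has the larger bound. For solitons in a long guide it reduces to (14), which establishes the ordering observed in [1, 2] for the net wall force over the whole range of Robin parameters.

Sharpness has been proved among solutions with a given spectrum, with the signs of both Robin parameters possibly reversed when $R$ has a zero below $-h$. It is not claimed that each individual solution reaches the bound during its own evolution.
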